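\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Graph Coloring in Optimal Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-vertex graph of maximum degree $\Delta$ is hidden from us, and that we may ask for the degree of a vertex, for its $i$-th neighbor, or whether two vertices are adjacent. How long does it take to properly color the graph with $\Delta+1$ colors? Assadi, Chen, and Khanna proved in 2019 that $\Omega(n^{3/2})$ queries are necessary, and the best known algorithms take expected time $O(n^{3/2}\sqrt{\log n})$.

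We close this gap by showing that the answer is $\Theta(n^{3/2})$, both in expectation and with high probability. The bound on the expected time extends to arbitrary $(\deg+1)$-list coloring. We also show that $q$-coloring has query complexity $\Theta(n\min\{\Delta,n/q\})$ whenever $1\le\Delta<q\le cn$, and that a logarithmic loss is unavoidable for non-adaptive algorithms which read only the adjacency matrix.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $[n]:=\{1,\ldots,n\}$ with maximum degree at most $\Delta$. We write $N(v)$ for the neighborhood of $v$, and set $d(v):=|N(v)|$ and $N[v]:=N(v)\cup\{v\}$. In the standard model for sublinear algorithms, $G$ is accessed in three ways. A \emph{degree query} returns $d(v)$, a \emph{neighbor query} returns the $i$-th entry of the (arbitrarily ordered) adjacency list of $v$, and a \emph{pair query} reports whether $uv$ is an edge.

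The greedy algorithm finds a proper $(\Delta+1)$-coloring in time $O(n\Delta)$, which can be quadratic in $n$. Assadi, Chen, and Khanna~\cite{ACK} discovered that randomization does much better. Their palette sparsification theorem gives an algorithm making $O(n^2\log^2n/\Delta)$ pair queries, and switching to the greedy algorithm for small $\Delta$ gives $O(n^{3/2}\log n)$ queries for every graph. They also proved that $\Omega(n^{3/2})$ queries are necessary. Morris and Song~\cite{MS} matched this lower bound for the easier task of coloring with $(1+\ep)\Delta$ colors, where $\ep>0$ is fixed. For $\Delta+1$ colors, the best known bound was obtained independently by Assadi and Yazdanyar and by Ferber, Hardiman, and Chen.

\begin{thm}[\cite{AY,FHC}]\label{thm:old}
A proper $(\Delta+1)$-coloring can be found with $O(n^2\log n/\Delta)$ pair queries in expectation. Using all three types of queries, one can be found in expected time $O(n^{3/2}\sqrt{\log n})$.
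\end{thm}

It is easy to see where the logarithm comes from. These algorithms color a vertex by repeatedly guessing a random color and querying the vertex against that color class, at a cost of about $n/\Delta$ per guess. If $G$ is a disjoint union of cliques of size $\Delta+1$, then the $j$-th last vertex of a clique has only $j$ legal colors. It needs $(\Delta+1)/j$ guesses on average, and summing over $j$ produces a harmonic series. Our main result is that this loss can be avoided on every graph.

\begin{thm}\label{thm:main}
There is a randomized algorithm which runs in time $O(n^{3/2})$ and outputs a proper $(\Delta+1)$-coloring with probability $1-e^{-\Omega(n^{1/8})}$.
\end{thm}

Thus the randomized time and query complexities of $(\Delta+1)$-coloring are both $\Theta(n^{3/2})$. We deduce this from a result on list coloring. Suppose each vertex has a list $L(v)$ of more than $d(v)$ colors, and that we can look up $|L(v)|$, read the $i$-th color of $L(v)$, and test membership in $L(v)$. An \emph{$L$-coloring} is a proper coloring in which each $v$ gets a color from $L(v)$. Throughout, colors and list sizes are integers with $O(\log n)$ bits, and each query, word operation, or choice of a uniformly random integer takes unit time.

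\begin{thm}\label{thm:list}
Suppose that $|L(v)|>d(v)$ for all $v$. There are randomized algorithms which always output an $L$-coloring and which have expected running time
\begin{itemize}
\item[(a)] $O\big(n+\sum_v n/|L(v)|\big)$, accessing $G$ through pair queries only;
\item[(b)] $O\big(n+\sum_v\min\{d(v),n/|L(v)|\}\big)=O(n^{3/2})$, using all three types of queries.
\end{itemize}
\end{thm}

In particular, $O(n^2/\Delta)$ pair queries suffice for $(\Delta+1)$-coloring. When every list is $[q]$, both parts of Theorem~\ref{thm:list} are optimal for essentially all values of the parameters. The following extends the lower bound of~\cite{ACK}. In our lower bounds, an algorithm must succeed with probability at least $2/3$ on every $n$-vertex graph of maximum degree at most $\Delta$, and we count its expected number of queries on the worst input.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that if $1\le\Delta<q\le cn$, then finding a proper $q$-coloring requires $\Omega(n\min\{\Delta,n/q\})$ queries. Without neighbor queries it requires $\Omega(n^2/q)$ queries.
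\end{thm}

Palette sparsification is \emph{non-adaptive}, in that all of its queries are chosen before any is answered. Our last result shows that no algorithm of this kind can achieve Theorem~\ref{thm:list}(a).

\begin{thm}\label{thm:nonadaptive}
If $k:=\min\{\Delta,n/\Delta\}$ is sufficiently large, then finding a proper $(\Delta+1)$-coloring from non-adaptive pair queries requires $\Omega(n^2\log k/\Delta)$ of them.
\end{thm}

We close the introduction by describing related work and the tools that we borrow. Palette sparsification was extended to the lists $[d(v)+1]$ by Alon and Assadi~\cite{AA} and to general lists by Halld\'orsson, Kuhn, Nolin, and Tonoyan~\cite{HKNT}; see also~\cite{AY}. The resulting query bounds lose polylogarithmic factors. In the two-party communication model, Flin and Mittal~\cite{FM} removed a similar harmonic loss by a different method.

Our algorithm uses two ideas from distributed coloring. The first is that one round of random coloring leaves spare colors for each vertex whose neighborhood is far from a clique; see Molloy and Reed~\cite{MR} and Elkin, Pettie, and Su~\cite{EPS}. The second is the synchronized color trial of~\cite{HNT,HKNT}, in which a leader deals distinct colors to the members of a near-clique. Those two papers also compare the failures of such a trial with the number of spare colors, allowing for differences between lists. They find their near-cliques with a sparse--dense decomposition, whose usual implementation by pair queries already costs logarithmic factors. We use instead a crude random clustering, based on Broder's min-hash~\cite{Br} and similar to the pivot algorithm of~\cite{ACN}. It may misplace many vertices, but we show that its expected error at each vertex is paid for by the spare colors of that same vertex.

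\textbf{Organization.} Theorems~\ref{thm:lower} and~\ref{thm:nonadaptive} are proved in Section~\ref{sec:lower}. In Section~\ref{sec:alg} we describe the algorithm and prove Theorems~\ref{thm:list} and~\ref{thm:main}, the main ingredients being Lemmas~\ref{lem:cluster} and~\ref{lem:slack}. Section~\ref{sec:concluding} contains some open problems.

\section{The Lower Bounds}\label{sec:lower}

As in~\cite{ACK}, our hard inputs hide a random matching among uninformative edges. By Markov's inequality and Yao's principle, a lower bound of $T/3$ follows once we find a random input on which every deterministic algorithm making at most $T$ queries succeeds with probability less than $1/3$.

We need to know that negative answers reveal little about the matching. Part (a) of the next lemma is an analogue of the pointwise bound of Diaconis, Graham, He, and Spiro~\cite[Lemma 3.1]{DGHS} for a shuffled deck under yes/no feedback, and part (b) goes in the opposite direction.

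\begin{lem}\label{lem:switch}
Let $U$ be a set of even size $N\ge20$, let $F$ be a graph on $U$ with maximum degree at most $N/20$, and let $M$ be uniform among the perfect matchings of $U$ which use no edge of $F$.
\begin{itemize}
\item[(a)] For all distinct $u,v\in U$, we have $\Pr[uv\in M]\le 2/N$.
\item[(b)] If $K$ is a nonempty set of pairs in $U$ disjoint from $F$, then $\Pr[M\cap K=\emptyset]\le 6N/|K|$.
\end{itemize}
\end{lem}

We first derive the two theorems from this lemma. For the rest of the section let $\ep=10^{-4}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By setting aside an isolated vertex we may assume that $n$ is even, and $n\ge 2/c$ is large. Let $D=\lfloor\min\{\Delta,n/q\}\rfloor$, so that $1\le D\le\sqrt n$. Fix a $(D-1)$-regular graph $H$ on $[n]$, let $M$ be a uniformly random perfect matching disjoint from $H$, and let $G=H\cup M$. To form the adjacency list of $v$, order the $D$ symbols of $N_H(v)\cup\{*\}$ uniformly at random, independently of everything else, and replace $*$ by the partner of $v$ in $M$. Degree queries carry no information.

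Consider a deterministic algorithm making at most $T$ queries, where $T=\ep nD$ in general and $T=\ep n^2/q$ if it makes no neighbor queries. In both cases $T\le\ep n^2/q$. Call an edge of $M$ \emph{exposed} once a query has found it. In addition, as soon as a vertex has appeared in at least $n/100$ pair queries, we expose its edge of $M$ for free.

At any time, let $U$ be the set of vertices in no exposed edge, and let $F$ consist of the pairs in $U$ which lie in $H$ or have been queried. Given the orderings and the history so far, the unexposed part of $M$ is uniform among the perfect matchings of $U$ avoiding $F$. The maximum degree of $F$ is at most $n/100+\sqrt n\le n/40$, so Lemma~\ref{lem:switch} applies as long as $|U|\ge n/2$.

We count the edges exposed as a result of queries made while $|U|\ge n/2$. At most $200T/n\le200\ep n$ are exposed for free. By Lemma~\ref{lem:switch}(a), pair queries find at most $4T/n\le4\ep n$ in expectation. If fewer than $D/2$ entries of a list have been read, then the next query to it finds $*$ for the first time with probability at most $2/D$. At most $2T/D$ lists ever have $D/2$ or more entries read. Hence neighbor queries, when allowed, find at most $4T/D=4\ep n$ edges in expectation. More than $n/4$ edges must be exposed for $|U|$ to drop below $n/2$, so this has probability at most $832\ep$.

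Suppose the algorithm stops with $N:=|U|\ge n/2$. By convexity, its coloring has at least $\frac N2(\frac Nq-1)\ge N^2/(4q)$ monochromatic pairs in $U$. If one of them lies in $H$, the algorithm has failed. Otherwise at least $N^2/(4q)-T\ge N^2/(8q)$ of them lie outside $F$, and Lemma~\ref{lem:switch}(b) shows that the coloring is proper with conditional probability at most $48q/N\le96c$. The probability of success is therefore at most $832\ep+96c$, which is less than $1/3$ for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
By setting aside fewer than $2\Delta$ isolated vertices we may assume that $n=s\Delta$ with $s$ even, so $k=\min\{\Delta,s\}$. Partition $[n]$ uniformly at random into sets $C_1,\ldots,C_s$ of size $\Delta$, and let $H$ be the union of the cliques on these sets. Let $G=H\cup M$, with $M$ a uniformly random perfect matching disjoint from $H$. Consider a deterministic algorithm whose queries form a fixed graph $Q$ with at most $\ep ns\log k$ edges.

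Call $(v,i)$ \emph{blind} if $v$ has no $Q$-neighbor in $C_i$. At least $n/2$ vertices $v$ have $Q$-degree $d\le4\ep s\log k$. For such a vertex,
\[
\Pr[(v,i)\text{ is blind}]=\prod_{j=0}^{\Delta-1}\Big(1-\frac d{n-j}\Big)\ge e^{-4d/s}\ge k^{-1/4}.
\]
The probability that this holds for two given values of $i$ is the same product extended to $j=2\Delta-1$, so these events are pairwise negatively correlated. By Chebyshev's inequality, $v$ lies in at least $sk^{-1/4}/2$ blind pairs except with probability $4k^{1/4}/s\le4k^{-3/4}$. By Markov's inequality, there are at least $nsk^{-1/4}/8$ blind pairs except with probability $8k^{-3/4}$.

Now reveal $H$, and expose each edge of $M$ which lies in $Q$ or meets a vertex of $Q$-degree at least $n/100$. This determines the output. By Lemma~\ref{lem:switch}(a) with $F=H$, the expected number of exposed vertices is at most $404|Q|/n$. Except with probability $1/20$, there are at most $s\log k\le n/2$ of them.

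Assume that neither exception occurs and that the output is proper on $H$. Then each $C_i$ misses exactly one color, and each color class has size at most $s$. For a blind pair $(v,i)$, let $w$ be the vertex of $C_i$ with the color of $v$. We discard the pair if $v\in C_i$ (at most $n$ pairs), if $w$ does not exist (at most $s^2$ pairs), or if $v$ or $w$ is exposed (at most $2s^2\log k$ pairs). For large $k$, the number discarded is at most $4ns(\log k)/k\le nsk^{-1/4}/16$.

Each unordered pair $vw$ arises at most twice. We thus obtain at least $nsk^{-1/4}/32\ge nk^{3/4}/32$ monochromatic pairs of unexposed vertices, none in $H\cup Q$. The unexposed part of $M$ is uniform among the perfect matchings of the unexposed vertices which avoid $H\cup Q$, and this graph has maximum degree at most $n/100+\Delta\le n/40$ on those vertices. By Lemma~\ref{lem:switch}(b), the output is proper with conditional probability at most $192k^{-3/4}$. In total the algorithm succeeds with probability at most $1/20+200k^{-3/4}<1/3$.
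\end{proof}

Both parts of Lemma~\ref{lem:switch} follow from standard switchings.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $\mathcal M$ be the set of perfect matchings avoiding $F$, which is nonempty by Dirac's theorem. Write $x'$ for the partner of $x$ in $M$.

For (a), suppose $uv\in M\in\mathcal M$. There are at least $N-2-N/10\ge N/2$ vertices $w\notin\{u,v\}$ with $uw,vw'\notin F$. For each of them, replacing $uv,ww'$ by $uw,vw'$ gives a member of $\mathcal M$ from which $M$ and $w$ can be recovered. Hence at most $2|\mathcal M|/N$ members of $\mathcal M$ contain $uv$.

For (b), let $\mathcal M_0$ consist of the members of $\mathcal M$ which avoid $K$, and let $M\in\mathcal M_0$. Choose an ordered pair $(u,v)$ with $uv\in K$, and then a vertex $w\notin\{u,v,u',v'\}$ with $u'w,v'w'\notin F$. This can be done in at least $2|K|\cdot N/2$ ways. Replacing $uu',vv',ww'$ by $uv,u'w,v'w'$ gives a member of $\mathcal M$ with at most three edges in $K$. Given the new matching, there are at most $6$ possibilities for $(u,v)$ and $N^2$ for $(u',v')$, and these determine $w$ and $M$. Hence $|\mathcal M_0|\,|K|N\le6N^2|\mathcal M|$.
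\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{Definitions and Outline}

Throughout this section we write $q(v):=|L(v)|$, so that $|N[v]|\le q(v)$, and we put
\[
\Lambda:=\sum_v\Big(1+\frac n{q(v)}\Big).
\]
Our first goal is to find an $L$-coloring in expected time $O(\Lambda)$ using pair queries.

We maintain a proper partial coloring, with the color classes stored in a hash table. A vertex never changes its color once it has one. To \emph{test} a color $c$ at an uncolored vertex $v$ is to check that $c\in L(v)$, query $v$ against every vertex of color $c$, and give $v$ the color $c$ if this is legal. The algorithm has three steps.

\medskip\noindent\textbf{Step 1: clustering.} Initially every vertex is \emph{free}. Go through the vertices $p$ in a uniformly random order. Call $p$ a \emph{candidate} if its position in this order is at most $n/\sqrt{q(p)}$, whether or not $p$ is still free. On reaching a candidate $p$, let
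\[
W(p):=\{u\in N[p]: u\text{ is currently free and }q(p)/1.05\le q(u)\le1.05\,q(p)\}.
\]
Sample $m=\lceil n/\sqrt{q(p)}\rceil$ vertices uniformly with replacement, and say that $p$ \emph{passes} if at least $\frac38mq(p)/n$ of the samples lie in $W(p)$. If $p$ passes, compute $W(p)$ by querying $p$ against all other vertices. If it turns out that $|W(p)|\ge q(p)/4$, then $W(p)$ becomes a \emph{cluster} with \emph{center} $p$, and its vertices cease to be free.

The \emph{blocks} are the clusters together with the singletons formed by the vertices that remain free. The \emph{key} of a cluster with center $p$ is $q(p)$, and the key of a free singleton $\{v\}$ is $q(v)$.

\medskip\noindent\textbf{Step 2: one random round.} Fix a linear order $\prec$ on the vertices such that $w\prec u$ implies $q(w)\ge q(u)$. Independently of each other and of Step 1, the vertices become \emph{active} with probability $1/10$, and each active $u$ \emph{picks} a uniformly random color from $L(u)$. An active vertex $u$ receives the color it picked unless some neighbor $w\prec u$ picked the same color.

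\medskip\noindent\textbf{Step 3: completion.} Process the blocks $B$ in non-increasing order of their keys, doing the following for each.
\begin{itemize}
\item[(a)] If $B$ is a cluster with center $p$, let $U$ be the set of its uncolored vertices, and let $\Psi$ be the set of colors of $L(p)$ not yet used on $B$. Choose a uniformly random injection $\psi:U\to\Psi$, and test $\psi(u)$ at each $u\in U$.
\item[(b)] For each $v\in B$ which is still uncolored, test independent uniformly random colors from $L(v)$ at $v$ until one succeeds.
\end{itemize}

The injection exists because $B\subseteq N[p]$, so that $|\Psi|\ge q(p)-|B|+|U|\ge|U|$. Step 3(b) ends with probability one because $q(v)>d(v)$. The output is an $L$-coloring by construction, so only the running time is in question.

Everything except Step 3(b) is easily shown to cost $O(\Lambda)$. To handle that step, we measure how far the neighborhood of $v$ is from a clique of size $q(v)$ with identical lists. Define
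\[
g(v):=q(v)-|N[v]|,\qquad
\delta_v(u):=\min\Big\{1,\frac{|N[u]\triangle N[v]|+|L(u)\triangle L(v)|}{q(v)}\Big\},
\]
and let the \emph{defect} of $v$ be
\[
\zeta(v):=g(v)+\sum_{u\in N(v)}\delta_v(u).
\]
The algorithm never computes these quantities.

The first lemma says that a vertex of small defect is clustered well on average. If $v$ lies in a cluster $B$ with center $p$, let
\[
r(v):=\min\Big\{1,\frac{|N(v)\sm B|+|L(p)\sm L(v)|}{q(v)}\Big\},
\]
and if $v$ remains free let $r(v):=1$.

\begin{lem}\label{lem:cluster}
Step 1 takes expected time $O(\Lambda)$, and every vertex $v$ satisfies
\[
\E[r(v)]=O\Big(\frac{1+\zeta(v)}{q(v)}\Big).
\]
\end{lem}

The second lemma says that a vertex of large defect has many spare colors.

\begin{lem}\label{lem:slack}
For every vertex $v$ there is a random variable $S(v)\ge0$, determined by Step 2, such that if $v$ is handled in Step 3(b), then at least $1+S(v)$ colors of $L(v)$ are legal for it at that time. Moreover,
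\[
\E\Big[\frac1{1+S(v)}\Big]=O\Big(\frac1{1+\zeta(v)}\Big).
\]
\end{lem}

Roughly speaking, $v$ reaches Step 3(b) with probability $O(r(v))$ and then needs at most $q(v)/(1+S(v))$ tests on average. Since Steps 1 and 2 are independent, the defect cancels and $v$ makes $O(1)$ tests in expectation. We prove the two lemmas in Sections~\ref{sec:cluster} and~\ref{sec:slack}, and combine them in Section~\ref{sec:finish}.

We use the following standard inequalities; see~\cite[Chapters 2 and 3]{BLM}.

\begin{lem}[Chernoff]\label{lem:chernoff}
Let $X$ be binomial and $0<\lambda\le1$. If $\E X\le\mu$, then $\Pr[X\ge(1+\lambda)\mu]\le e^{-\lambda^2\mu/3}$. If $\E X\ge\mu$, then $\Pr[X\le(1-\lambda)\mu]\le e^{-\lambda^2\mu/2}$.
\end{lem}

\begin{lem}[Efron--Stein]\label{lem:ES}
Let $S$ be a bounded function of independent random variables $X_1,\ldots,X_n$, and let $S^{(w)}$ be its value when $X_w$ is replaced by an independent copy. Then $\Var S\le\sum_w\E[(S-S^{(w)})_+^2]$.
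\end{lem}

\subsection{The Clustering Lemma}\label{sec:cluster}

The idea is that the first vertex of $N[v]$ in the random order is usually also the first vertex of $N[u]$, for most neighbors $u$ of $v$. It then finds all of these vertices free.

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Condition on the order and on everything that happens before a candidate $p$ is reached. Since $mq(p)/n\ge\sqrt{q(p)}$, Lemma~\ref{lem:chernoff} gives
\begin{align}
\Pr[p\text{ passes}]&\le e^{-\sqrt{q(p)}/48}&&\text{if }|W(p)|<q(p)/4,\label{eq:falsepos}\\
\Pr[p\text{ does not pass}]&\le e^{-\sqrt{q(p)}/64}&&\text{if }|W(p)|\ge q(p)/2.\label{eq:falseneg}
\end{align}

We begin with the running time. A vertex $p$ is a candidate with probability at most $1/\sqrt{q(p)}$, and in that case $m\le2n/\sqrt{q(p)}$. Hence sampling costs $O(\Lambda)$ in expectation. Each vertex that passes costs a further $O(n)$. By \eqref{eq:falsepos}, the probability that $p$ passes without creating a cluster is $O(1/q(p))$, so such vertices contribute $O(\Lambda)$. Finally, every cluster $B$ satisfies $\sum_{u\in B}1/q(u)\ge1/(4\cdot1.05)>1/5$. As the clusters are disjoint,
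\begin{equation}\label{eq:clusters}
n\cdot\#\{\text{clusters}\}\le5\Lambda.
\end{equation}
This proves the first assertion.

Now fix $v$, and abbreviate $q(v),g(v),\zeta(v),\delta_v$ to $q,g,\zeta,\delta$. Since $r(v)\le1$, the second assertion is trivial if $q<16$ or $g>q/2$. We may therefore assume that $q\ge16$ and $n\ge|N[v]|\ge q/2$. Let $h(u)$ denote the first vertex of $N[u]$ in the random order, and put
\[
p:=h(v),\qquad Y:=\{u\in N[v]:\delta(u)\le1/100\text{ and }h(u)=p\}.
\]
Note that $\delta(v)=0$, so $v\in Y$. The first vertex of $N[u]\cup N[v]$ is uniform on this set, and $h(u)=h(v)$ exactly when it lies in $N[u]\cap N[v]$. Thus if $\delta(u)\le1/100$, then
\[
\Pr[h(u)\ne p]=\frac{|N[u]\triangle N[v]|}{|N[u]\cup N[v]|}\le2\delta(u).
\]
It follows that $\Pr[u\notin Y]\le100\delta(u)$ for every $u\in N[v]$. Using also that $p$ is uniform on $N[v]$, we obtain
\begin{equation}\label{eq:means}
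\E[q-|Y|]\le g+100\sum_{u\in N(v)}\delta(u)\le100\zeta,\qquad \E[\delta(p)]\le\frac{2\zeta}q.
\end{equation}

Consider the following four bad events.
\begin{itemize}
\item $|Y|<0.6q$. By \eqref{eq:means} and Markov's inequality, this has probability at most $250\zeta/q$.
\item $\delta(p)>1/100$. In the same way, this has probability at most $200\zeta/q$.
\item The position of $p$ exceeds $t:=n/(2\sqrt q)$. Since $t\ge\sqrt q/4\ge1$, we have $\lfloor t\rfloor\ge t/2$, so this has probability at most $(1-\frac q{2n})^{\lfloor t\rfloor}\le e^{-\sqrt q/8}$.
\item The vertex $p$ is a candidate with $q(p)\ge0.99q$ and $|W(p)|\ge q(p)/2$, yet does not pass. By \eqref{eq:falseneg}, this has probability $e^{-\Omega(\sqrt q)}$.
\end{itemize}
Their total probability is $O((1+\zeta)/q)$.

Suppose that none of them occurs. Then $0.99q\le q(u)\le1.01q$ for all $u\in Y\cup\{p\}$. In particular $t\le n/\sqrt{q(p)}$, so $p$ is a candidate. Each $u\in Y$ lies in $N[p]$, and is free when $p$ is reached because it can only join a cluster whose center is in $N[u]$. Since $1.01/0.99<1.05$, we get $Y\subseteq W(p)$ and $|W(p)|\ge0.6q\ge q(p)/2$. So $p$ passes and creates a cluster containing $Y$, and therefore
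\[
r(v)\le\frac{q-|Y|}q+\delta(p).
\]
The lemma follows from \eqref{eq:means}, using $r(v)\le1$ on the bad events.
\end{proof}

\subsection{The Slack Lemma}\label{sec:slack}

We keep $v$ fixed and continue to use the abbreviations $q,g,\zeta,\delta$. Call a neighbor $u$ of $v$ \emph{low} if $q(u)<0.9q$. Call a color $c$ \emph{wasted} if in Step 2 it is received by at least two neighbors of $v$, or if $c\notin L(v)$ and it is received by at least one. Let $I$ be the number of inactive low neighbors, let $Z$ be the number of wasted colors, and define
\[
S=S(v):=g+I+Z.
\]
We estimate the mean and the variance of $S$ in turn.

\begin{lem}\label{lem:mean}
We have $\E S\ge\zeta/1600$.
\end{lem}

\begin{proof}
Let $\ell$ be the number of low neighbors, so that $\E I=0.9\ell$, and let $P$ be the set of all other neighbors of $v$. For $u\in P$ put
\[
x_u:=|N[v]\sm N[u]|,\qquad y_u:=|L(u)\sm L(v)|.
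\]
Call $u\in P$ \emph{near} if $y_u\le q(u)/10$. Let $a:=\sum_{u\in P}y_u/q(u)$, and let $qb$ be the number of ordered pairs of distinct non-adjacent near vertices. At most $\ell+10a$ neighbors of $v$ are not near. We compare both $\zeta$ and $\E S$ with the four quantities $g,\ell,a,b$.

For $u\in P$, the inequality $|N[u]|\le q(u)$ gives
\[
|N[u]\sm N[v]|+|L(v)\sm L(u)|=\big(|N[u]|-q+g+x_u\big)+\big(q-q(u)+y_u\big)\le g+x_u+y_u,
\]
and so $q\delta(u)\le g+2x_u+2y_u$. There are at most $q$ near vertices, and by the definition of $b$ their values $x_u$ sum to at most $qb+q(\ell+10a)$. A near vertex has $0.9q(u)\le|L(u)\cap L(v)|\le q$, so their values $y_u$ sum to at most $2qa$. Using $\delta(u)\le1$ for the remaining neighbors, we find
\begin{equation}\label{eq:zeta}
\zeta\le g+(\ell+10a)+\big(g+2(b+\ell+10a)+4a\big)=2g+3\ell+34a+2b.
\end{equation}

We next bound $\E Z$ from below. Let $T\subseteq P$ be a single vertex or a non-adjacent pair, and let $c$ be a color in the list of each member of $T$. Let $A(T,c)$ be the event that the vertices of $P$ which pick $c$ are exactly those of $T$, and that no $u\in T$ has a neighbor $w\prec u$ which picks $c$.

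A vertex $w$ picks $c$ with probability at most $1/(10q(w))$. Hence some vertex of $P\sm T$ picks $c$ with probability at most $1/9$. Also, for every vertex $u$, the choice of $\prec$ ensures that
\begin{equation}\label{eq:earlier}
\sum_{w\in N(u),\,w\prec u}\Pr[w\text{ picks }c]\le\frac{d(u)}{10q(u)}\le\frac1{10}.
\end{equation}
Since $T$ is an independent set, the picks that must avoid $c$ all belong to vertices outside $T$. Therefore
\[
\Pr[A(T,c)]\ge\Big(1-\frac19-\frac2{10}\Big)\prod_{u\in T}\frac1{10q(u)}\ge\frac12\prod_{u\in T}\frac1{10q(u)}.
\]

For fixed $c$ the events $A(T,c)$ are disjoint, and $A(T,c)$ makes $c$ wasted provided that $|T|=2$ or $c\notin L(v)$. The list of a near vertex contains at least $0.81q$ colors of $L(v)$ and has size at most $q/0.9$. Thus any two near vertices $u,w$ satisfy
\[
\frac{|L(u)\cap L(w)|}{q(u)q(w)}\ge\frac{0.62\cdot0.81}q\ge\frac1{2q}.
\]
Summing over singletons $T$ with $c\notin L(v)$, and over the $qb/2$ non-adjacent near pairs, gives
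\[
\E Z\ge\frac a{20}+\frac1{200}\cdot\frac{qb}2\cdot\frac1{2q}=\frac a{20}+\frac b{800}.
\]
So $\E S\ge g+0.9\ell+a/20+b/800$, and comparing with \eqref{eq:zeta} completes the proof.
\end{proof}

\begin{lem}\label{lem:var}
We have $\Var S\le5\,\E S$.
\end{lem}

\begin{proof}
Let $X_w$ record whether $w$ is active and, if so, its pick. Then $S$ is a function of the independent variables $X_w$. Fix their values, and for each wasted color choose one or two neighbors of $v$, as the definition requires, which show that it is wasted. Call these vertices \emph{witnesses}. There are at most $2Z$ of them.

Now resample $X_w$. Let $\alpha_w$ be the indicator that $w$ was a witness or an inactive low neighbor; it cannot have been both. Let $\beta_w$ be the indicator that the new pick of $w$ is the color of a witness $u$ with $w\in N(u)$ and $w\prec u$. A witness other than $w$ can lose its color only in this second way, and only one color can be affected. Hence $(S-S^{(w)})_+\le\alpha_w+\beta_w$.

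We have $\sum_w\alpha_w\le2Z+I\le2S$. By \eqref{eq:earlier}, the expectation of $\sum_w\beta_w$ over the resampled values is at most $2Z/10\le S/5$. Since $(\alpha_w+\beta_w)^2\le2\alpha_w+2\beta_w$, Lemma~\ref{lem:ES} gives $\Var S\le(4+2/5)\E S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
The block of $v$ has key at least $q/1.05$, while the block of a low neighbor has key less than $1.05\cdot0.9q<q/1.05$. So every inactive low neighbor is still uncolored when $v$ is handled. Each wasted color appears on at least two neighbors or lies outside $L(v)$. It follows that at most $d(v)-I-Z$ colors of $L(v)$ appear on $N(v)$, which leaves at least $q-d(v)+I+Z=1+S$ legal colors.

Let $\mu=\E S$. If $\mu>0$, then Lemma~\ref{lem:var} and Chebyshev's inequality give $\Pr[S\le\mu/2]\le20/\mu$, and hence $\E[1/(1+S)]\le22/\mu$. This expectation is also always at most $1$, so the result follows from Lemma~\ref{lem:mean}.
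\end{proof}

\subsection{Completing the Proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We start with (a). Step 1 costs $O(\Lambda)$ by Lemma~\ref{lem:cluster}, and the vertices and blocks can be put in order in time $O(n)$ by radix sort. For Step 2 we group the active vertices by their picks and query every pair within a group. Two vertices $u,w$ pick the same color with probability at most $1/q(u)$, so this costs $O(\Lambda)$ in expectation.

In Step 3(a), forming $\Psi$ and $\psi$ takes time $O(q(p))=O(|B|)$. The colors tested in one cluster are distinct, so their classes are disjoint and the tests take time $O(n)$ altogether. By \eqref{eq:clusters}, the total over all clusters is $O(\Lambda)$.

It remains to bound the cost of Step 3(b). Fix $v$, write $q=q(v)$, and let $F_v$ be the event that $v$ is handled in this step. The classes of the colors in $L(v)$ have average size at most $n/q$, and they do not change until a test succeeds. By Lemma~\ref{lem:slack} and Wald's identity, the expected time spent on $v$ is at most
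\begin{equation}\label{eq:cost}
O\Big(1+\frac nq\Big)\cdot\E\Big[\mathbf 1_{F_v}\frac q{1+S(v)}\Big].
\end{equation}

Let $E_v$ be the event that $v$ lies in a cluster with center $p$ in which more than $q(p)/2$ vertices are active. Such a cluster has at most $q(p)$ vertices, and $q(p)\ge q/1.05$, so Lemma~\ref{lem:chernoff} gives $\Pr[E_v]=e^{-\Omega(q)}$.

Condition on everything that happens before the block $B$ of $v$ is processed, and suppose that $E_v$ does not occur. We claim that $F_v$ then has probability at most $3r(v)$. We may assume that $v$ is uncolored and that $r(v)<1$, so $B$ is a cluster, say with center $p$. The only colored vertices of $B$ are active, so $\psi(v)$ is uniform on a set $\Psi\subseteq L(p)$ of size at least $q(p)/2\ge q/3$. When $\psi(v)$ is tested, no other vertex of $B$ has this color. The test can therefore fail only if $\psi(v)$ lies in $L(p)\sm L(v)$ or is the color of a vertex in $N(v)\sm B$. At most $qr(v)$ colors are of this kind, which proves the claim.

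The variables $r(v)$ and $S(v)$ are independent, being determined by Steps 1 and 2 respectively. By Lemmas~\ref{lem:cluster} and~\ref{lem:slack},
\[
\E\Big[\mathbf 1_{F_v}\frac q{1+S(v)}\Big]\le3q\,\E[r(v)]\,\E\Big[\frac1{1+S(v)}\Big]+q\,\Pr[E_v]=O(1).
\]
Summing \eqref{eq:cost} over $v$ proves (a).

For (b), use degree queries to find $R=\{v:d(v)\le n/q(v)\}$, and color $G-R$ using (a). Then color each $v\in R$ greedily, in expected time $O(1+d(v))$, by reading its adjacency list and the first $d(v)+1$ colors of $L(v)$. This gives the stated bound, which is $O(n^{3/2})$ because $\min\{d(v),n/q(v)\}\le\sqrt{nd(v)/q(v)}\le\sqrt n$.
\end{proof}

Simply repeating the algorithm would make failure unlikely, but at the price of a growing factor in the running time. To avoid this we split the problem into many independent pieces, using a random partition with a leftover part, as Chang, Fischer, Ghaffari, Uitto, and Zheng~\cite{CFGUZ} did for parallel coloring.

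\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Compute $\Delta$ by degree queries and let $k=\lceil n^{1/8}\rceil$. By a \emph{run} we mean an execution of the algorithm of Theorem~\ref{thm:list}(a) which is abandoned after twice the bound on its expected time. On a valid input, a run succeeds with probability at least $1/2$.

If $\Delta\le\sqrt n$ we use the greedy algorithm. If $\Delta\ge k\sqrt n$, then a run takes time $O(n^{3/2}/k)$, and $k$ runs all fail with probability at most $2^{-k}$.

Suppose then that $\sqrt n<\Delta<k\sqrt n$. Place each vertex independently and uniformly into one of $k+1$ sets $V_0,V_1,\ldots,V_k$. Give $V_1,\ldots,V_k$ pairwise disjoint palettes in $[\Delta+1]$, each of size $q:=\lfloor(\Delta+1)/k\rfloor$. The number of neighbors of a vertex in its own part is binomial with mean at most $\mu:=\Delta/(k+1)=\Omega(n^{3/8})$, and
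\[
q\ge\frac\Delta k-1=\mu+\frac\mu k-1\ge\Big(1+\frac1{2k}\Big)\mu.
\]
By Lemma~\ref{lem:chernoff}, this number is at least $q$ with probability at most $e^{-\mu/(12k^2)}=e^{-\Omega(n^{1/8})}$. Thus with probability $1-e^{-\Omega(n^{1/8})}$, every $G[V_i]$ has maximum degree less than $q$ and, again by Lemma~\ref{lem:chernoff}, at most $2n/k$ vertices. We give up if some part is larger than this.

A run on $G[V_i]$ with its palette takes time $O(n/k+(n/k)^2/q)=O(n^{3/2}/k)$. Make runs on $G[V_1]$ until one succeeds, then on $G[V_2]$, and so on, giving up after $4k$ runs in total. If the degree condition holds, the probability of running out is at most $\Pr[\mathrm{Bin}(4k,1/2)<k]\le e^{-k/4}$. Finally, extend the coloring greedily to $V_0$ using all $\Delta+1$ colors. This takes time $O(|V_0|\Delta)=O(n^{3/2})$, completing the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

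Theorems~\ref{thm:list} and~\ref{thm:lower} determine the adaptive complexity of $q$-coloring up to a constant factor for $\Delta<q\le cn$. Less is known without adaptivity. When $\Delta=n^\gamma$ for fixed $0<\gamma<1$, Theorem~\ref{thm:nonadaptive} and~\cite{ACK} place the number of non-adaptive pair queries needed for $(\Delta+1)$-coloring between the orders $n^2\log n/\Delta$ and $n^2\log^2n/\Delta$. Our lower bound does not survive the addition of neighbor queries, since these can expose enough vertices to absorb all of the blind pairs.

\begin{quest}
Can a proper $(\Delta+1)$-coloring be found from $O(n^{3/2})$ non-adaptive queries when all three types of queries are allowed?
\end{quest}

The proof of Theorem~\ref{thm:main} divides the common palette $[\Delta+1]$ into equal pieces. For general lists we would need the exact sizes of the resulting sublists and random access to them, which our list queries do not directly provide.

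\begin{quest}
Does the bound $O(n^{3/2})$ in Theorem~\ref{thm:list}(b) also hold with probability $1-n^{-\Omega(1)}$ for arbitrary lists?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ACN} N. Ailon, M. Charikar, and A. Newman, Aggregating inconsistent information: ranking and clustering, \emph{J. ACM} 55 (2008).

\bibitem{AA} N. Alon and S. Assadi, Palette sparsification beyond $(\Delta+1)$ vertex coloring, \emph{RANDOM} 2020. arXiv:2006.10456.

\bibitem{ACK} S. Assadi, Y. Chen, and S. Khanna, Sublinear algorithms for $(\Delta+1)$ vertex coloring, \emph{SODA} 2019. arXiv:1807.08886.

\bibitem{AY} S. Assadi and H. Yazdanyar, Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification, \emph{TheoretiCS} (2026), Article 3. arXiv:2502.17629.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

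\bibitem{Br} A. Z. Broder, On the resemblance and containment of documents, \emph{Compression and Complexity of Sequences}, 1997.

\bibitem{CFGUZ} Y.-J. Chang, M. Fischer, M. Ghaffari, J. Uitto, and Y. Zheng, The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation, \emph{PODC} 2019.

\bibitem{DGHS} P. Diaconis, R. Graham, X. He, and S. Spiro, Card guessing with partial feedback, \emph{Combin. Probab. Comput.} 31 (2022).

\bibitem{EPS} M. Elkin, S. Pettie, and H.-H. Su, $(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting, \emph{SODA} 2015.

\bibitem{FHC} A. Ferber, L. Hardiman, and X. Chen, Improved sublinear algorithms for classical and quantum graph coloring, 2025. arXiv:2502.06024.

\bibitem{FM} M. Flin and P. Mittal, $(\Delta+1)$ vertex coloring in $O(n)$ communication, \emph{PODC} 2024. arXiv:2404.19081.

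\bibitem{HKNT} M. M. Halld\'orsson, F. Kuhn, A. Nolin, and T. Tonoyan, Near-optimal distributed degree+1 coloring, \emph{STOC} 2022. arXiv:2112.00604.

\bibitem{HNT} M. M. Halld\'orsson, A. Nolin, and T. Tonoyan, Ultrafast distributed coloring of high degree graphs, 2021. arXiv:2105.04700.

\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{MS} J. Morris and F. Song, Simple vertex coloring algorithms, 2021. arXiv:2102.07089.

\end{thebibliography}

\end{document}
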